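\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cH}{{\cal H}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\absip}[2]{|\langle#1,#2\rangle|}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{An Elementary Analysis of the\\ Geometric Separation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
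\maketitle

\begin{abstract}
An image may contain both isolated spots and thin filaments, and one often
wants to see each kind of feature alone. Donoho and Kutyniok proved that
$\ell_1$ minimization of wavelet and curvelet coefficients separates point
singularities from curve singularities, with a relative error that vanishes
at fine scales.

We give a short, self-contained proof of their theorem. An uncertainty
inequality lets us treat the entire point component as an error term, so only
one cluster of coefficients is needed. That cluster is controlled by one
integration by parts around the curve and a count of directions. The proof
applies to every regular closed $C^2$ curve and gives relative error
$O(2^{-j/8})$ at scale $2^{-j}$. For smooth curves, repeating the integration
by parts shows that the error decays faster than every power of the scale.
\end{abstract}

\noindent{\bf Key Words.} $\ell_1$ Minimization. Cluster Coherence.
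Uncertainty Principle. Curvelets. Radial Wavelets.

\section{Introduction}

A map of galaxies shows compact clumps strung along filaments. A micrograph of
a neuron shows spines attached to dendrites. In both cases the scientist has
one picture and would like two. A method that works well in practice is to
write the picture as a sum of two terms, one with small wavelet $\ell_1$ norm
and the other with small curvelet $\ell_1$ norm. Donoho and Kutyniok \cite{DK}
explained this success by a theorem about a continuum model. Our purpose is to
prove their theorem with much less machinery.

\subsection{The Model Problem}

Let $x_1,\dots,x_P$, $P\ge1$, be distinct points of $\bR^2$. Let $\tau$ be a
regular closed $C^2$ curve, that is, a $1$-periodic $C^2$ map $\bR\to\bR^2$
whose derivative never vanishes. We observe $f=\cP+\cC$, where
\[
 \cP=\sum_{m=1}^P|x-x_m|^{-3/2},\qquad \cC=\int_0^1\delta_{\tau(t)}\,dt,
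\]
and wish to recover the two summands. The points may lie on the curve, and the
curve may cross itself. The length of the parameter interval plays no role.

\subsection{The Two Frames}

We use the frames of \cite{DK}. Write $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$
and $a_j=2^{-j}$. Let $W$ and $V$ be real, smooth, compactly supported
windows, with $W$ supported in $[1/2,2]$. The {\em radial wavelets} and
{\em curvelets} of level $j$ are given by
\begin{align*}
 \hat\psi_\lambda(\xi)&=a_j\,W(a_j|\xi|)\,e^{-ia_jk\cdot\xi},
   &\lambda&=(j,k),\\
 \hat\gamma_\eta(\xi)&=a_j^{3/4}\,W(a_j|\xi|)\,
   V\big(a_j^{-1/2}(\omega-\theta_{j,\ell})\big)\,e^{-ib_\eta\cdot\xi},
   &\eta&=(j,k,\ell).
\end{align*}
Here $k\in\bZ^2$, $\omega$ is the polar angle of $\xi$, and
$\omega-\theta_{j,\ell}$ is reduced modulo $\pi$ to $[-\pi/2,\pi/2)$. There are
$\asymp2^{j/2}$ orientations $\theta_{j,\ell}$, equally spaced in $[0,\pi)$.
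The centers are $b_\eta=R_{\theta_{j,\ell}}D_{a_j}k$, where $R_\theta$ is
rotation by $\theta$ and $D_a={\rm diag}(a,\sqrt a)$.

As in \cite{DK}, the windows and sampling constants are chosen so that each
system, completed by band-limited coarse-scale elements, is a Parseval frame
of $L^2(\bR^2)$; see \cite{CD05} for the construction. Factors bounded above
and below in the normalization, angular width or lattice steps have no effect
on our argument.

Define filters by $\hat F_j(\xi)=W(a_j|\xi|)$, and put $f_j=F_j\star f$,
$\cP_j=F_j\star\cP$ and $\cC_j=F_j\star\cC$. These belong to the subband space
$\cH_j$ of $L^2$ functions with spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$, as do
the frame elements of level $j$. Let $\Lambda_j^{\pm n}$ and $\Delta_j^{\pm n}$
be the wavelet and curvelet indices with level within $n$ of $j$. Since
$\cH_j\perp\cH_{j'}$ for $|j-j'|>1$, the coefficients of a member of $\cH_j$
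vanish outside $\Lambda_j^{\pm1}$ and $\Delta_j^{\pm1}$.

\subsection{Separation by $\ell_1$ Minimization}

\subsubsection{The Optimization Problem}

Put
\[
 \norm{g}_w=\sum_\lambda\absip{g}{\psi_\lambda},\qquad
 \norm{g}_c=\sum_\eta\absip{g}{\gamma_\eta}.
\]
The component separation problem of \cite{DK} is
\[
 (\mbox{\sc CSep})\qquad
 \mbox{minimize }\ \norm{W_j}_w+\norm{C_j}_c\quad
 \mbox{subject to }\ W_j+C_j=f_j,\quad W_j,C_j\in\cH_j .
\]
We shall see that, for large $j$, the objective is finite at $(\cP_j,\cC_j)$.
It is weakly lower semicontinuous and dominates the $L^2$ norms, so minimizers
exist.

\subsubsection{Main Result}

The relative error of the separation is
\[
 \rho_j=\frac{\norm{W_j-\cP_j}_2+\norm{C_j-\cC_j}_2}
             {\norm{\cP_j}_2+\norm{\cC_j}_2}.
\]
Theorem 1.1 of \cite{DK} asserts that $\rho_j\to0$. We prove it in the
following form.

\begin{theorem}\label{main}
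For any choice of minimizers in $(\mbox{\sc CSep})$, we have
$\rho_j=O(2^{-j/8})$ as $j\to\infty$.
\end{theorem}

\subsection{Extensions}

The introduction of \cite{DK} poses the problem on a subband, as above, while
Section 2.2 of that paper uses the full frames on $L^2$. Section 8.1 of
\cite{DK} also records the rate $O(2^{-j(1/2-\eps)})$, which its proof yields
for smooth curves. A short supplement to our argument covers both points.

\begin{theorem}\label{full}
Let $(W_j,C_j)$ solve $(\mbox{\sc CSep})$, or the same problem with $\cH_j$
replaced by $L^2(\bR^2)$. Then $\rho_j\to0$. If $\tau$ is of class $C^n$,
$n\ge3$, then $\rho_j=O(2^{-j(n-2)/4})$.
\end{theorem}

Thus $C^4$ curves already give the rate $O(2^{-j/2})$. Curves with corners and
endpoints are treated in Section \ref{sec:ext}.

\subsection{Earlier Work}

Recovery by $\ell_1$ minimization succeeds when no possible error can
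concentrate where the signal lives. This principle was developed by Donoho and
Stark \cite{DS}, and for pairs of bases by Donoho and Huo \cite{DH} and Elad
and Bruckstein \cite{EB}. Donoho and Kutyniok adapted it to geometry. They
choose a cluster of significant coefficients in each frame and prove four
estimates: each cluster captures its own component, and each is incoherent
with the other frame. For the curvelet cluster they first analyze a line
segment. They then cut the curve into pieces, straighten each piece, and
transport the estimates by the theorem of Cand\`es and Demanet \cite{CDe} on
Fourier integral operators. Kutyniok's analysis of thresholding \cite{K} builds
on those estimates. Do and Goe{\ss}mann \cite{DG} treat more general frames
for a line singularity, and refer to \cite{DK} for the passage to curves.

Guo and Labate separated points from piecewise linear singularities
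\cite{GL15}, and then from curvilinear ones \cite{GL19}, using shearlets in
$\bR^3$. The second paper avoids Fourier integral operators by drawing on their
shearlet analysis of edges. It also yields the simplest previous treatment of
the planar problem known to us, and the idea of working directly with the
curved singularity should be credited to it. As far as we know, the earlier
$\ell_1$ proofs all keep the scheme of two clusters and four estimates. (We
have not had the full text of \cite{GL19} at hand for a line-by-line
comparison.)

\subsection{The Proof in Context, and Outline}

From \cite{DK} we keep the idea of a cluster around the wavefront set of the
curve, and Proposition \ref{prop} is a one-sided form of their $\ell_1$
estimate. The savings come from three changes.

\begin{itemize}
\item {\it One Cluster.} In \cite{DK} the $L^2$ error is bounded by the
$\ell_1$ error. The inequality underlying the Elad--Bruckstein uncertainty
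principle (\cite{EB}; for frames see \cite{RT}) improves this step by a factor
$2^{-j/8}$. With that gain, the wavelet cluster and its two estimates can be
dropped.

\item {\it One Integration by Parts.} The same gain makes a crude bound on the
curve's coefficients sufficient. We obtain it by standard nonstationary phase
\cite[Chapter VIII]{St}, applied once around the whole curve. There is no
partition of unity, no change of variables on the curve, and no separate
treatment of aligned and misaligned curvelets. Angular decay of this kind for
$C^2$ edges goes back to Cand\`es and Donoho \cite{CD04}.

\item {\it Pointwise Overlap.} We need no decay estimates for inner products
between wavelets and curvelets. We only count the curvelets of the cluster
that pass through a given point of the plane.
\end{itemize}

Section \ref{sec:l1} reduces Theorem \ref{main} to two properties of a set of
curvelets. Section \ref{sec:phase} bounds the coefficients of the curve, and
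Section \ref{sec:cluster} constructs the set. Section \ref{sec:disc} contains
remarks. Section \ref{sec:proofs} supplies three routine proofs and the proof
of Theorem \ref{full}.

From now on $j$ is large, $a=2^{-j}$, and $\br{z}=(1+|z|^2)^{1/2}$. Constants
in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the frames, the points,
the curve, and fixed exponents or orders of differentiation. They never depend
on $j$, on a frame index, or on the parameter $L$ used below.

\section{Component Separation with One Cluster}\label{sec:l1}

\subsection{The $\ell_1$ Estimate}

Let $h=W_j-\cP_j=\cC_j-C_j$ be the error. Minimality will be used only through
\begin{equation}\label{min}
 \norm{\cP_j+h}_w+\norm{\cC_j-h}_c\le\norm{\cP_j}_w+\norm{\cC_j}_c .
\end{equation}
Two size estimates distinguish the frames:
\begin{equation}\label{size}
 \norm{\psi_\lambda}_{L^1}\lesssim a\quad(\lambda\in\Lambda_j^{\pm2}),\qquad
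 \norm{\gamma_\eta}_{L^\infty}\lesssim a^{-3/4}\quad(\eta\in\Delta_j^{\pm2}).
\end{equation}
The first follows by scaling. The second holds because $\hat\gamma_\eta$ has
size $O(a^{3/4})$ and support of area $O(a^{-3/2})$.

\begin{definition}
The {\em overlap} and the {\em approximation error} of a finite set
$\cS\subset\Delta_j^{\pm1}$ are
\[
 \Omega(\cS)=a\,\sup_x\sum_{\eta\in\cS}|\gamma_\eta(x)|,\qquad
 \delta(\cS)=\sum_{\eta\notin\cS}\absip{\cC_j}{\gamma_\eta}.
\]
\end{definition}

By (\ref{size}), the overlap bounds the cluster coherence of \cite{DK} up to a
constant.

\begin{proposition}\label{prop}
There is $c_0>0$, independent of $j$, with the following property. If
$\Omega(\cS)\le c_0$, and $h\in L^2$ obeys (\ref{min}) with finite right side,
then
\[
 \norm{h}_w+\norm{h}_c\le
 4\sum_\lambda\min\big(\absip{\cP_j}{\psi_\lambda},\absip{h}{\psi_\lambda}\big)
 +4\,\delta(\cS).
\]
\end{proposition}

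\subsection{Application to Points and Curves}

Everything we need about the points follows from homogeneity. Theorem
\ref{main} uses only the case $p=1$ of the next lemma. The lemma and
Proposition \ref{prop} are proved in Section \ref{pf2}.

\begin{lemma}\label{points}
We have $\norm{\cP_j}_2\asymp a^{-1/2}$, and
$\sum_\lambda\absip{\cP_j}{\psi_\lambda}^p\lesssim a^{-p/2}$ for each $p>0$.
\end{lemma}

\begin{corollary}\label{cor}
Theorem \ref{main} holds if, for all large $j$, there is a finite set
$\cS_j\subset\Delta_j^{\pm1}$ with
\begin{equation}\label{goal}
 \Omega(\cS_j)\le c_0\qquad\mbox{and}\qquad\delta(\cS_j)\lesssim a^{-1/2}.
\end{equation}
\end{corollary}

\pf The hypothesis and Lemma \ref{points} make the right side of (\ref{min})
finite. By Proposition \ref{prop},
\[
 \norm{h}_w+\norm{h}_c\le4\norm{\cP_j}_w+4\delta(\cS_j)\lesssim a^{-1/2}.
\]
Expand $h\in\cH_j$ in wavelets to bound its $L^1$ norm, and in curvelets to
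bound its $L^\infty$ norm. By (\ref{size}),
\begin{equation}\label{up}
 \norm{h}_2^2\le\norm{h}_{L^1}\norm{h}_{L^\infty}
 \lesssim a^{1/4}\,\norm{h}_w\norm{h}_c .
\end{equation}
Hence $\norm{h}_2\lesssim a^{-3/8}$, and
$\rho_j\le2\norm{h}_2/\norm{\cP_j}_2\lesssim a^{1/8}$. \qed

\section{Curvelets and the Curve in Phase Space}\label{sec:phase}

\subsection{Localization of Frame Elements}

For $\eta\in\Delta_j^{\pm1}$ with orientation $\theta$, put
$e_\theta=(\cos\theta,\sin\theta)$ and
\[
 y_\eta(x)=D_{1/a}R_{-\theta}(x-b_\eta),\qquad
 \sigma_\eta(t)=y_\eta(\tau(t)),\qquad
 u_\eta(t)=a^{-1/2}\,e_\theta\cdot\tau'(t).
\]
In the natural units of the curvelet, $\sigma_\eta(t)$ is the position of
$\tau(t)$, and $u_\eta(t)$ measures the angle between $e_\theta$ and the normal
to the curve there. The following standard fact is checked in Section
\ref{pf3}.

\begin{lemma}\label{form}
For $\eta\in\Delta_j^{\pm1}$, each of $\gamma_\eta(x)$ and
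$(F_j\star\gamma_\eta)(x)$ has the form
\[
 a^{-3/4}\int g(\zeta)\,e^{i\zeta\cdot y_\eta(x)}\,d\zeta,
\]
where $g$ is supported in a fixed compact set $B\subset\{\zeta_1\neq0\}$, and
$g$ and each of its derivatives are $O(1)$. In particular,
$|\gamma_\eta(x)|\lesssim a^{-3/4}\br{y_\eta(x)}^{-5}$.
\end{lemma}

A {\em panel} is the set of indices in $\Delta_j^{\pm1}$ with a given level and
orientation. There are $O(a^{-1/2})$ panels, and $u_\eta$ depends only on the
panel of $\eta$. For all $x$, $t$ and $L\ge1$,
\begin{equation}\label{count}
 \sum_{\eta\,\in\,{\rm one\ panel}}\br{y_\eta(x)}^{-3}\lesssim1,\qquad\quad
 \#\{\mbox{panels}:|u_\eta(t)|\le L\}\lesssim L .
\end{equation}
The first bound holds because $y_\eta(x)$ runs through a translate of a
rectangular lattice with steps $\asymp1$. The second holds because the
orientations of each level have spacing $\asymp\sqrt a$, while
$|e_\theta\cdot\tau'(t)|$ is comparable to the distance modulo $\pi$ from
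$\theta$ to the normal direction.

\subsection{Curvelet Coefficients of the Curve}

For $n\ge2$ put
\[
 I_n(\eta)=a^{-3/4}\int_0^1\br{u_\eta(t)}^{-n}\br{\sigma_\eta(t)}^{-n-3}\,dt .
\]
Only $n=2$ is needed for Theorem \ref{main}.

\begin{lemma}\label{curve}
For $\eta\in\Delta_j^{\pm1}$, we have
$\absip{\cC_j}{\gamma_\eta}\lesssim I_2(\eta)$.
\end{lemma}

\pf We drop the subscript $\eta$. Since $F_j$ is real and even, Lemma
\ref{form} gives $\absip{\cC_j}{\gamma}=|J(1)|$, where
\[
 J(A)=a^{-3/4}\int_0^1\!\!\int g(\zeta)A(t,\zeta)\,
 e^{i\zeta\cdot\sigma(t)}\,d\zeta\,dt .
\]
Say that an amplitude $A$ has {\em order $-n$} if $A$ and each of its
$\zeta$-derivatives are $O(\br{u(t)}^{-n})$ for $\zeta\in B$. In that case the
inner integral is $\br{u}^{-n}$ times the Fourier transform of a uniformly
smooth function supported in $B$. Therefore
\begin{equation}\label{order}
 |J(A)|\lesssim I_n(\eta)\qquad\mbox{if $A$ has order $-n$.}
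\end{equation}
We will replace the amplitude $1$ by one of order $-2$.

Let $\partial=\sqrt a\,d/dt$ and $v=\zeta\cdot\partial\sigma$. From the
definitions,
\[
 \partial\sigma=(u,\ e_\theta^\perp\cdot\tau'),\qquad
 \partial^2\sigma=(e_\theta\cdot\tau'',\ \sqrt a\,e_\theta^\perp\cdot\tau'')
 =O(1).
\]
Thus $v$ is linear in $\zeta$ with $|\nabla_\zeta v|\lesssim\br{u}$. On $B$ we
have $v=\zeta_1u+O(1)$ and $|\zeta_1|\asymp1$, so $\br{v}\asymp\br{u}$. A
rational function $q$ of degree at most $-n$ without real poles obeys
$|q^{(r)}(v)|\lesssim\br{v}^{-n-r}$. By the chain rule, $q(v)$ then has order
$-n$.

Now $(1-iv\partial)e^{i\zeta\cdot\sigma}=(1+v^2)e^{i\zeta\cdot\sigma}$. For $A$
periodic and $C^1$ in $t$, integration by parts in $t$ therefore gives
\begin{equation}\label{parts}
 J(A)=J(TA),\qquad
 TA=\frac{A}{1+v^2}+i\,\partial\Big(\frac{vA}{1+v^2}\Big).
\end{equation}
The amplitude
\begin{equation}\label{T1}
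 T1=\frac1{1+v^2}+i\,\frac{1-v^2}{(1+v^2)^2}\ \zeta\cdot\partial^2\sigma
\end{equation}
has order $-2$, and (\ref{order}) finishes the proof. \qed

\section{The Cluster $\cS_j$ and its Estimates}\label{sec:cluster}

Given $L\ge1$, we collect the curvelets that are close to the curve in both
position and direction:
\[
 \cS_j=\big\{\eta\in\Delta_j^{\pm1}:\ \mbox{for some $t$, }\
 |\sigma_\eta(t)|\le L\ \mbox{ and }\ |u_\eta(t)|\le L\big\}.
\]
This set is finite, because its centers lie within $L\sqrt a$ of the curve.

\subsection{$\cS_j$ has small approximation error}

\begin{lemma}\label{tail}
For $n\ge2$, we have
$\sum_{\eta\in\Delta_j^{\pm1}\setminus\cS_j}I_n(\eta)\lesssim a^{-3/4}L^{1-n}$.
In particular, $\delta(\cS_j)\lesssim a^{-3/4}L^{-1}$.
\end{lemma}

\pf If $\eta\notin\cS_j$, then
$\br{u_\eta(t)}\br{\sigma_\eta(t)}\ge\max(L,|u_\eta(t)|)$ for every $t$. So the
integrand of $I_n(\eta)$ is at most
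$\max(L,|u_\eta(t)|)^{-n}\br{\sigma_\eta(t)}^{-3}$. Fix $t$, and sum first
within each panel and then over panels. By (\ref{count}) the result is
\[
 \lesssim\sum_{\rm panels}\max(L,|u_\eta(t)|)^{-n}
 \lesssim\sum_{r\ge0}(2^rL)(2^rL)^{-n}\lesssim L^{1-n}.
\]
Integrating in $t$ gives the first claim. The second follows from Lemma
\ref{curve}. \qed

\subsection{$\cS_j$ has small overlap}

\begin{lemma}\label{overlap}
We have $\Omega(\cS_j)\lesssim a^{1/4}\,(L+a^{-1/2}L^{-2})$.
\end{lemma}

\pf Fix $x$. By Lemma \ref{form} it is enough to show that
\[
 \sum_{\eta\in\cS_j}\br{y_\eta(x)}^{-5}\lesssim L+a^{-1/2}L^{-2}.
\]
By (\ref{count}), the terms with $|y_\eta(x)|>L$ contribute $O(L^{-2})$ per
panel, hence $O(a^{-1/2}L^{-2})$ in all. The remaining terms contribute $O(1)$
per panel. We show that they occupy only $O(L)$ panels.

For each remaining $\eta$ there is $t$ with $|u_\eta(t)|\le L$ and
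$|y_\eta(\tau(t))-y_\eta(x)|\le2L$. This $t$ belongs to
\[
 U=\{t\in[0,1]:|\tau(t)-x|\le2L\sqrt a\}.
\]
The interval $[0,1]$ is a union of $O(1)$ intervals on which $\tau'$ varies by
at most $\frac12\min|\tau'|$. On each of them
$|\tau(t)-\tau(s)|\gtrsim|t-s|$. Hence there are $O(1)$ points $t_r$ such that
every $t\in U$ is within $O(L\sqrt a)$ of one of them. Since $u_\eta$ has
Lipschitz constant $O(a^{-1/2})$, each remaining $\eta$ satisfies
$|u_\eta(t_r)|\lesssim L$ for some $r$. By (\ref{count}), this allows $O(L)$
panels. \qed

\subsection{Proof of Theorem \ref{main}}\label{sec:end}

Take $L=\eps a^{-1/4}$. Lemmas \ref{overlap} and \ref{tail} give
\[
 \Omega(\cS_j)\lesssim\eps+\eps^{-2}a^{1/4},\qquad
 \delta(\cS_j)\lesssim\eps^{-1}a^{-1/2},
\]
with constants independent of $\eps$. Fix $\eps>0$ small enough. Then
(\ref{goal}) holds for all large $j$, and Corollary \ref{cor} applies. \qed

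\section{Discussion}\label{sec:disc}

\subsection{Extensions}\label{sec:ext}

\begin{itemize}
\item {\it Bounded Curvature.} The proof of Theorem \ref{main} uses only that
$\tau'$ is Lipschitz and nonvanishing. The integration by parts remains valid,
with (\ref{T1}) holding for almost every $t$.

\item {\it Corners and Endpoints.} Theorem \ref{main} also holds when $\cC$ is
a sum over finitely many regular $C^2$ arcs. The identity $J(1)=J(T1)$ then
acquires a term at each endpoint, with amplitude $\pm i\sqrt a\,v/(1+v^2)$.
That term is $O(a^{-1/4}\br{u_\eta}^{-1}\br{\sigma_\eta}^{-3})$. By
(\ref{count}) its sum over $\Delta_j^{\pm1}$ is $O(ja^{-1/4})=o(a^{-1/2})$.
Periodicity was used nowhere else, so the union of the clusters of the arcs
satisfies (\ref{goal}) when $\eps$ is small.
\end{itemize}

\subsection{The Role of the Uncertainty Principle}

Donoho and Kutyniok interpret their theorem as an uncertainty principle between
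isotropic and anisotropic representations \cite[Section 8.2]{DK}. Here such a
principle, namely (\ref{up}), is a step of the proof. It shows that an
$\ell_1$ error $o(2^{5j/8})$ suffices for separation, whereas the criterion of
\cite{DK} asks for $o(2^{j/2})$. The whole point component has wavelet
$\ell_1$ norm $O(2^{j/2})$, and one integration by parts gives the same bound
for the curvelet tail. These bounds just miss the older criterion and meet the
new one with room to spare.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Results from Section \ref{sec:l1}}\label{pf2}

\subsubsection{Proof of Proposition \ref{prop}}

Put $E=\norm{h}_w+\norm{h}_c$, which is finite by (\ref{min}) and the triangle
inequality. Any scalars $b,z$ satisfy
$|b\pm z|-|b|\ge|z|-2\min(|b|,|z|)$. Applying this to each coefficient in
(\ref{min}) gives
\[
 E\le2\sum_\lambda\min\big(\absip{\cP_j}{\psi_\lambda},
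 \absip{h}{\psi_\lambda}\big)
 +2\sum_{\eta\in\cS}\absip{h}{\gamma_\eta}+2\delta(\cS).
\]
In the middle sum, expand $h$ in wavelets. Only those in $\Lambda_j^{\pm2}$
contribute, so by (\ref{size}),
\[
 \sum_{\eta\in\cS}\absip{h}{\gamma_\eta}
 \le\sum_{\lambda\in\Lambda_j^{\pm2}}\absip{h}{\psi_\lambda}
   \int|\psi_\lambda|\sum_{\eta\in\cS}|\gamma_\eta|
 \ \lesssim\ \Omega(\cS)\,E .
\]
For small $c_0$ this is at most $E/4$, and the claim follows. \qed

\subsubsection{Proof of Lemma \ref{points}}

The function $K=F_0\star|x|^{-3/2}$ has Fourier transform
$c\,W(|\xi|)|\xi|^{-1/2}$ with $c\ne0$, so it is a nonzero Schwartz function.
By homogeneity,
\[
 \cP_j(x)=a^{-3/2}\sum_mK\big((x-x_m)/a\big).
\]
The points $x_m/a$ move apart as $j\to\infty$, so
$a\norm{\cP_j}_2^2\to P\norm{K}_2^2$. For $\lambda=(j+r,k)$ with $|r|\le1$, a
change of variables gives
\[
 \ip{\cP_j}{\psi_\lambda}=a^{-1/2}\sum_mK_r(k-2^{j+r}x_m),\qquad
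 K_r(z)=2^r\!\int K(y)F_0(2^ry-z)\,dy .
\]
The three functions $K_r$ are Schwartz, so the sums of $|K_r|^p$ over
translates of $\bZ^2$ are uniformly bounded. All other coefficients vanish.
\qed

\subsection{Proof of Lemma \ref{form}}\label{pf3}

Let $\eta$ have level $j'$ and orientation $\theta$, and put $s=a_{j'}$.
Substitute $\xi=R_\theta D_{1/s}\zeta$ in the Fourier inversion formula for
$\gamma_\eta$. This gives the stated form, with $s$ in place of $a$ and
\[
 g(\zeta)=(2\pi)^{-2}\,W\Big(\sqrt{\zeta_1^2+s\zeta_2^2}\,\Big)\,
 V\Big(\int_0^{\zeta_2/\zeta_1}\frac{dz}{1+sz^2}\Big).
\]
On the support we have $1/2\le s|\xi|\le2$ and $|\omega-\theta|\lesssim\sqrt s$.
Hence $1/4\le|\zeta_1|\le2$ and $|\zeta_2|\lesssim1$ for small $s$. The
displayed formula is smooth in $(s,\zeta)$ for $s\ge0$ and $\zeta_1\ne0$, so
the derivative bounds are uniform in $s$. Convolution with $F_j$ multiplies
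$g$ by $W\big((a/s)\sqrt{\zeta_1^2+s\zeta_2^2}\,\big)$, which obeys the same
bounds. Finally, replacing $s$ by $a$ rescales $g$ and $\zeta$ by fixed
factors, since $s/a\in\{1/2,1,2\}$. \qed

\subsection{Proof of Theorem \ref{full}}

Keep the cluster of Section \ref{sec:end}, so that $L\asymp a^{-1/4}$, and put
$E=\norm{h}_w+\norm{h}_c$. Inequality (\ref{min}) and Proposition \ref{prop}
hold in both formulations. In place of (\ref{up}) we use $\norm{h}_2\le E$,
which gives $\rho_j\lesssim a^{1/2}E$. We now sharpen the bounds on the two
terms in Proposition \ref{prop}.

\medskip\noindent{\it The points.}
For $\lambda\in\Lambda_j^{\pm1}$, expanding $h$ in curvelets and using
(\ref{size}) gives $\absip{h}{\psi_\lambda}\lesssim a^{1/4}E$. Let $0<p<1$.
Since $\min(b,z)\le b^pz^{1-p}$ for $b,z\ge0$, Proposition \ref{prop} and Lemma
\ref{points} give
\[
 E\le4\delta(\cS_j)+O\big(a^{(1-3p)/4}E^{1-p}\big).
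\]
So either $E\le8\delta(\cS_j)$ or $E^p\lesssim a^{(1-3p)/4}$. Taking
$p=1/(4N+3)$, we obtain
\begin{equation}\label{rho}
 \rho_j\lesssim a^{1/2}\big(\delta(\cS_j)+a^N\big)\qquad
 \mbox{for each fixed }N\ge0.
\end{equation}

\noindent{\it Curves of class $C^n$.}
Here $\partial^r\sigma=O(1)$ for $2\le r\le n$, and
$\partial v=\zeta\cdot\partial^2\sigma$. By (\ref{parts}), $T$ maps $q(v)A$ to
a sum of terms $\tilde q(v)A$, $\tilde q(v)(\partial v)A$ and
$\tilde q(v)\,\partial A$, where each $\tilde q$ is rational without real poles
and has lower degree than $q$. Starting from (\ref{T1}), induction shows that
$T^{n-1}1$ is a finite sum of terms $q(v)\Pi$, where $\deg q\le-n$ and $\Pi$ is
a possibly empty product of factors $\zeta\cdot\partial^r\sigma$ with
$2\le r\le n$. Thus $T^{n-1}1$ has order $-n$, and
$\absip{\cC_j}{\gamma_\eta}\lesssim I_n(\eta)$. Lemma \ref{tail} gives
$\delta(\cS_j)\lesssim a^{n/4-1}$, and (\ref{rho}) gives
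$\rho_j\lesssim a^{(n-2)/4}$.

\medskip\noindent{\it Curves of class $C^2$.}
Given $\beta>0$, write $\tau''=\kappa_1+\kappa_2$ with $\kappa_1$ smooth and
periodic and $|\kappa_2|\le\beta$. Since $\partial^2\sigma$ is linear in
$\tau''$, this splits (\ref{T1}) as $T1=A_1+A_2$, where $A_2$ is the term
containing $\kappa_2$. Then $A_2/\beta$ has order $-2$, with constants
independent of $\beta$. The amplitude $A_1$ is periodic and $C^1$ in $t$. By
the rule for $T$ just stated, $TA_1$ has order $-3$, with constants depending
on $\beta$. From $J(1)=J(A_2)+J(TA_1)$, (\ref{order}) and Lemma \ref{tail},
\[
 \delta(\cS_j)\lesssim\beta\,a^{-1/2}+c_\beta\,a^{-1/4}.
\]
By (\ref{rho}), $\limsup_j\rho_j\lesssim\beta$. As $\beta$ is arbitrary,
$\rho_j\to0$. \qed

\end{document}
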